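# No phantom Cuntz–Krieger algebras: a proof by lifting generators

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bentmann proved that a C\*-algebra that looks like a Cuntz–Krieger algebra is one. His proof uses ideal-related KK-theory and Kirchberg's classification of non-simple purely infinite algebras. We reduce the theorem to the simple case by an elementary argument: we lift the generators of a simple quotient and perturb them until, together with generators coming from the ideal, they generate the whole algebra.

## 1. The theorem

**Theorem** (Bentmann [Be, Theorem 2]). *Let $A\neq0$ be a separable, nuclear, $\mathcal O_\infty$-absorbing C\*-algebra of real rank zero with finitely many ideals. Suppose that every simple subquotient of $A$ satisfies the UCT and has finitely generated K-theory, with $K_1$ free of the same rank as $K_0$. Then $A$ is stably isomorphic to a Cuntz–Krieger algebra. If $A$ is unital, it is isomorphic to one.*

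Finite generation of $K_0$ is clearly necessary. It is implicit in [Be] and explicit in Arklint's definition [Ar, Definition 1.1], to which [Be] refers.

**Previous work.** The simple case follows from the Kirchberg–Phillips theorem and a range result of Szymański, refined in [EKTW]. Further special cases are in [EKTW, Ar, ARR]. The only general proof I know is Bentmann's; see also the account in [EGKRT, §1]. Beyond the simple case, it uses:

1. the triangulated category $\mathfrak{KK}(X)$ of Meyer and Nest, with its adjunctions and admissible extensions;
2. Cuntz's computation of Ext-groups and of the classes of block-matrix extensions [C3];
3. Kirchberg's classification of non-simple $\mathcal O_\infty$-absorbing algebras [Ki];
4. the Arklint–Ruiz theorem [AR], to pass from stable isomorphism to isomorphism.

**What is new.** The proof below uses none of these four ingredients. They are replaced by one lifting statement, Proposition 3, which is proved with comparison of projections, a quasicentral approximate unit and Baire's theorem. No Ext-group, KK-group or absorption theorem enters the inductive step, and the unital isomorphism is obtained directly.

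The one deep input is the Kirchberg–Phillips theorem for simple algebras, which [Be] also uses. Some such input is to be expected, since the Theorem implies that $\mathcal O_2\otimes Q$ is a Cuntz–Krieger algebra for every unital, simple, separable, nuclear $Q$.

**Borrowed ideas.** Induction over a simple quotient, and the positivity trick in Lemma 2, are as in [Be]. Lifting generators and recording their defects goes back to the Ext computations in [CK, C3]. Purity is the usual notion from the Wold decomposition. The word $\alpha^n\beta$ in §4 is a device of Cuntz [C1], and the isometries built from it resemble Popescu's Poisson kernels [Po].

## 2. Standard facts

Ideals are closed and two-sided. Equivalence of projections means Murray–von Neumann equivalence.

Say that a C\*-algebra *satisfies* $(\ast)$ if it is separable, has real rank zero and finitely many ideals, and all its nonzero projections are properly infinite. The algebra in the Theorem satisfies $(\ast)$ by [KR, §4]. This is our only use of $\mathcal O_\infty$-absorption.

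**(P1)** Real rank zero passes to hereditary subalgebras and quotients. A separable algebra of real rank zero has an increasing approximate unit of projections, and projections lift from its quotients [BP]. Hence $(\ast)$ passes to hereditary subalgebras and quotients. Under $(\ast)$, finite orthogonal families of projections lift (one at a time), and every ideal is generated by a single projection.

**(P2)** Under $(\ast)$, if projections $f_1,\dots,f_m$ lie in the ideal generated by a projection $g$, then they are equivalent to mutually orthogonal subprojections of $g$. Indeed, $f_1\oplus\dots\oplus f_m\precsim g\oplus\dots\oplus g\precsim g$.

**(P3)** Properly infinite full projections with the same $K_0$-class are equivalent ([C2]; see [Rø, §4.1]).

In this paper a *graph* is a finite directed graph $E=(E^0,E^1,r,s)$ **with at least two loops at every vertex**, where a loop is an edge $e$ with $r(e)=s(e)$. An *$E$-family* consists of orthogonal projections $p_v$ and partial isometries $t_e$ with
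$$t_e^*t_e=p_{r(e)},\qquad p_v=\sum_{s(e)=v}t_et_e^*.$$
The universal family $(P_v,S_e)$ generates $C^*(E)$. This is the Cuntz–Krieger algebra of the edge matrix of $E$, which satisfies Condition (II). We use the following facts from [CK, C3]; see [BPRS, RS] for their graph formulations.

**(G1)** Every $E$-family with all $p_v\ne0$ generates a copy of $C^*(E)$.

**(G2)** Every ideal $K$ of $C^*(E)$ is generated by the $P_v$ it contains, and their classes generate $K_0(K)$.

**(G3)** If $E$ has adjacency matrix $1+N$, then $K_0(C^*(E))=\operatorname{coker}N^t$, with unit class $(1,\dots,1)$, and $K_1(C^*(E))=\ker N^t$. If all entries of $N$ are positive, then $C^*(E)$ is a Kirchberg algebra (separable, nuclear, simple and purely infinite) satisfying the UCT.

The Kirchberg–Phillips theorem says that unital UCT Kirchberg algebras with isomorphic $(K_0,[1],K_1)$ are isomorphic [Rø, Theorem 8.4.1].

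The next two lemmas are known (see [EKTW] and [AMP], respectively). We include their short proofs.

**Lemma 1.** *Let $Q$ be unital, simple and nuclear, and satisfy $(\ast)$ and the UCT. Suppose that $K_0(Q)$ is finitely generated and $K_1(Q)$ is free of the same rank. Then $Q\cong C^*(F)$ for a graph $F$.*

*Proof.* By $(\ast)$, $Q$ is a Kirchberg algebra. Let $\gamma_1,\dots,\gamma_k$ generate $K_0(Q)$, and put $m=2k+3$. Map the basis of $\mathbb Z^m$ to
$$\gamma_1,-\gamma_1,\dots,\gamma_k,-\gamma_k,[1],[1],-[1].$$
Then $(1,\dots,1)\mapsto[1]$, and the kernel $\Lambda$ contains the primitive vector $\lambda=(1,\dots,1,2)$. Extend $\lambda$ to a basis of $\Lambda$, add large multiples of $\lambda$ to the other basis vectors, and repeat $\lambda$ until there are $m$ vectors. These are the rows of a square matrix $N$ with positive entries, and they span $\Lambda$. Let $F$ have adjacency matrix $1+N$. Now apply (G3) and Kirchberg–Phillips. ∎

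**Lemma 2.** *Let $G$ be a graph such that $C^*(G)$ satisfies $(\ast)$. Every projection $f\in C^*(G)$ is a finite sum $\sum_i x_ix_i^*$ in which each $x_i^*x_i$ is a vertex projection.*

*Proof.* Assume $f\neq0$. Let $K$ be the ideal generated by $f$, and let $H=\{w:P_w\in K\}$. Sum the relations $[P_w]=\sum_{s(e)=w}[P_{r(e)}]$ in $K_0(K)$ over $w\in H$. Because of the two loops, this gives $\sum_{w\in H}m_w[P_w]=0$ with all $m_w\geq1$. By (G2) we can therefore write $[f]=\sum_{w\in H}n_w[P_w]$ with all $n_w\ge1$. By (P3), applied in a matrix algebra over $K$, $f$ is equivalent to $\bigoplus_{w\in H}P_w^{\oplus n_w}$. ∎

## 3. Pure lifts and the proof of the Theorem

Consider the following situation.

> **Setting.** $D$ is unital and satisfies $(\ast)$, $F$ is a graph, and $\rho\colon D\to C^*(F)$ is a surjective \*-homomorphism with kernel $J$. Every projection outside $J$ is full in $D$. We are given orthogonal projections $p_v$ with $\rho(p_v)=P_v$ and $\sum_v p_v=1$.

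A *lift* is a family $t=(t_e)_{e\in F^1}$ with
$$t_e\in p_{s(e)}Dp_{r(e)},\qquad \rho(t_e)=S_e,\qquad t_e^*t_{e'}=\delta_{e,e'}\,p_{r(e)},$$
such that each *gap projection*
$$q_v=p_v-\sum_{s(e)=v}t_et_e^*$$
generates the ideal $J$. For a path $\mu=e_1\cdots e_n$ put $t_\mu=t_{e_1}\cdots t_{e_n}$, and for a path $v$ of length zero put $t_v=p_v$. The projections
$$R_n=R_n(t)=\sum_{|\mu|=n}t_\mu t_\mu^*$$
decrease from $R_0=1$, since
$$R_n-R_{n+1}=\sum_{|\mu|=n}t_\mu q_{r(\mu)}t_\mu^*.\tag{1}$$
The lift is *pure* if $\|R_nx\|\to0$ for every $x\in J$.

**Proposition 3.** *In the Setting, a pure lift exists.*

We prove this in §4.

*Proof of the Theorem.* We assume $(\ast)$ in place of $\mathcal O_\infty$-absorption. The hypotheses pass to corners, because a corner is Morita equivalent to the ideal it generates. By (P1), $A$ has a full projection, and the corresponding corner is stably isomorphic to $A$ [Br]. So it suffices to show that a unital $A$ is isomorphic to $C^*(E)$ for a graph $E$. We induct on the number of ideals, starting from the zero algebra and the empty graph.

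*Two corners.* Let $I$ be a maximal proper ideal of $A$. Lemma 1 gives a surjection $\rho\colon A\to C^*(F)$ with kernel $I$. Let $L$ be minimal among the ideals not contained in $I$. Then $\rho(L)=C^*(F)$. Choose a projection $g$ generating $I$, and lift the $P_v$ to orthogonal projections $p_v\in(1-g)L(1-g)$. Put $p=\sum_vp_v$.

The projection $1-p$ lies in $I$ and dominates $g$. Hence $A'=(1-p)A(1-p)$ is a full corner of $I$, and has fewer ideals than $A$. By induction, $A'\cong C^*(G)$ for a graph $G$. This gives a $G$-family generating $A'$.

By minimality, every projection of $pAp$ outside $I$ generates $L$, and so is full in $pAp$. Thus Proposition 3 applies to $D=pAp$ and $J=pIp$. Let $(t_e)_{e\in F^1}$ be a pure lift.

*Filling the gaps.* By (P2), each gap $q_v\in I$ is equivalent to a projection in $A'$. By Lemma 2, $q_v=\sum_i x_ix_i^*$, where each $x_i^*x_i$ is the projection in $A'$ of a vertex $w_i\in G^0$. For each $i$, add to $F\sqcup G$ a new edge $e$ from $v$ to $w_i$, and put $t_e=x_i$.

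Doing this for every $v\in F^0$ gives a graph $E$ and an $E$-family in $A$ with nonzero vertex projections. By (G1), this family generates a subalgebra $B\cong C^*(E)$.

*Generation.* By (1), $1_A-R_n$ is a finite sum $\sum_jz_jz_j^*$ with $z_j\in B(1-p)$. Explicitly, the $z_j$ are $1-p$ and the products $t_\mu t_e$, where $\mu$ is a path in $F$ of length less than $n$ and $e$ is a new edge. Therefore
$$(1_A-R_n)A(1_A-R_n)\subseteq\sum_{i,j}z_iA'z_j^*\subseteq B.$$
For $x\in I$, purity gives $\|R_nx\|^2\le\|R_n\,pxx^*p\|\to0$. So $(1_A-R_n)$ is an approximate unit for $I$, and $I\subseteq B$. Since also $\rho(B)=C^*(F)$, we conclude that $B=A$. ∎

## 4. Proof of Proposition 3

Work in the Setting, and put
$$\Delta=\bigoplus_vp_vDp_v,\qquad\Delta_0=\Delta\cap J.$$
By (P1), $\Delta_0$ has an approximate unit of projections. This is also an approximate unit for $J$, because $p_vxx^*p_v\in\Delta_0$ for $x\in J$. The letter $f$ will denote a member of it.

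**Lemma 4.** *A lift exists.*

*Proof.* Fix $v$ and consider the edges $e$ with $s(e)=v$. Since $p_v$ is full, (P1) and (P2) give a projection $g\le p_v$ generating $J$. Choose $a_e\in(p_v-g)Dp_{r(e)}$ with $\rho(a_e)=S_e$.

The elements $a_e^*a_{e'}-\delta_{e,e'}p_{r(e)}$ lie in $J$. So for large $f$, the row $a=(a_e(1-f))_e$ satisfies $\|a^*a-\Pi\|<1$, where $\Pi=\operatorname{diag}(p_{r(e)}(1-f))$. Form the row $a(a^*a)^{-1/2}$, taking the inverse in the corner cut out by $\Pi$. Its entries $a'_e\in(p_v-g)D$ still lift the $S_e$, and
$$a_e'^{\,*}a'_{e'}=\delta_{e,e'}\,p_{r(e)}(1-f).$$
By (P2), there are $x_e\in gD$ with $x_e^*x_{e'}=\delta_{e,e'}p_{r(e)}f$ such that $g-\sum_e x_ex_e^*$ dominates a copy of $g$. Put $t_e=a'_e+x_e$. The required relations hold. The gap $q_v$ lies in $J$ and dominates a copy of $g$, so it generates $J$. ∎

Two real vectors of equal length are exchanged by a reflection. We need the C\*-algebra version of this fact.

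**Lemma 5.** *Let $a,a'$ be elements of a C\*-algebra $C$ such that $a^*a=a'^*a'$ and $a^*a'$ is self-adjoint. For every $\varepsilon>0$ there is $h=h^*\in C$ with $\|\exp(ih)a-a'\|<\varepsilon$.*

*Proof.* Put $d=a-a'$ and $h_m=\pi(dd^*)^{1/m}$. The hypotheses give $d^*(a+a')=0$, so $\exp(ih_m)$ fixes $a+a'$. By functional calculus, $\exp(ih_m)d\to-d$. Adding these gives $\exp(ih_m)a\to a'$. ∎

**Lemma 6.** *Let $t$ be a lift, $x\in J$ a contraction, and $\varepsilon>0$. There are an integer $N$ and a unitary $u\in1+\Delta_0$ with*
$$\|R_Nux\|<\varepsilon\qquad\text{and}\qquad\|ut_e-t_eu\|<\varepsilon\quad(e\in F^1).$$

*Proof.* We will use two reflections that almost commute with $t$. The first moves part of $x$ far out in $J$. The second moves that part under $1-R_N$.

*Step 1: averaging.* For $a\in\Delta$ put $\Phi(a)=\sum_et_eat_e^*$. This is a \*-endomorphism of $\Delta$ with $\Phi(a)t_e=t_ea$ and $\Phi^k(1)=R_k$. Fix $n\geq1$ and define
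$$M(a)=\frac1{\sqrt n}\sum_{k=0}^{n-1}\Phi^k(a),\qquad b_n=\Big(1-\frac1n\sum_{k=0}^{n-1}R_k\Big)^{1/2}.$$
The commutator $[M(a),t_e]$ telescopes to $n^{-1/2}\big(at_e-t_e\Phi^{n-1}(a)\big)$. Applying this to $a$, $a^*$ and $1$ gives
$$\|[M(a),t_e]\|,\ \|[M(a),t_e^*]\|\le\frac{2\|a\|}{\sqrt n},\qquad\|[b_n^2,t_e]\|\le\frac2n.\tag{2}$$

Choose distinct loops $e_v,e'_v$ at each vertex, and put $\alpha=\sum_vt_{e_v}$ and $\beta=\sum_vt_{e'_v}$. These are isometries in $\Delta$ with $\alpha^*\beta=0$, $\Phi(a)\alpha=\alpha a$ and $\Phi(a)\beta=\beta a$. The isometry $z=\alpha^n\beta$ satisfies $R_nz=z$ and
$$z^*\Phi^k(z)=\beta^*\alpha^{k}\beta\,\alpha^{*k}=0\qquad(0<k<n).$$
Consequently, for $a,a'\in\Delta$,
$$M(za)^*M(za')=\frac1n\sum_{k=0}^{n-1}\Phi^k(a^*a'),\qquad b_nM(za)=0.\tag{3}$$
The second identity holds because $b_nR_n=0$ and $\Phi^k(z)=R_{n+k}\Phi^k(z)$.

*Step 2: the two targets.* Let $(c_n)$ be a quasicentral approximate unit for $J$, so that $\|[c_n,a]\|\to0$ for all $a\in D$ [Av]. Replacing $c_n$ by $\sum_vp_vc_np_v$, we may assume that $c_n\in\Delta_0$.

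Choose $f$, depending on $n$, so large that
$$\|\Phi^k(1-f)c_n\|<\frac1n\quad(0\le k<n),\qquad
\big\|c_nM\big(z\alpha(1-f)a\big)\big\|<\frac1n\quad(a\in\Delta,\ \|a\|\le1).\tag{4}$$
This only requires $1-f$ to almost annihilate the finitely many elements $t_\mu^*c_n$ and $c_nt_\mu z\alpha$ of $J$ with $|\mu|<n$.

Each $p_v(1-f)$ lies outside $J$ and is therefore full, and each $q_v$ generates $J$. Applying (P2) at each vertex, we get $y,y'\in\Delta$ with
$$y^*y=1,\quad fy=0,\qquad\qquad y'^*y'=f,\quad R_1y'=0.$$
In particular $\alpha^*y'=\alpha^*R_1y'=0$. Put
$$V_n=b_n+M(z\alpha y),\qquad W_n=b_n+M(zy').$$
By (3),
$$V_n^*V_n=1,\qquad V_n^*W_n=b_n^2,\qquad W_n^*W_n=1-\frac1n\sum_{k=0}^{n-1}\Phi^k(1-f).\tag{5}$$
Also $R_{n+2}zy'=zR_1y'=0$. Applying $\Phi^k$ for $k<n$, and using $R_nb_n=0$, we obtain
$$R_{2n+1}W_n=0.\tag{6}$$

*Step 3: the two reflections.* Now let $n$ vary. The sequences $(b_n)$, $(c_n)$, $(V_n)$, $(W_n)$ define contractions $b,c,V,W$ in $\ell^\infty(D)/c_0(D)$. By (2) and quasicentrality, these commute with every $t_e$ and $t_e^*$. Thus $c$, $Vc$ and $Wc$ lie in the C\*-algebra
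$$C=\big(\ell^\infty(\Delta_0)/c_0(\Delta_0)\big)\cap\{t_e,t_e^*:e\in F^1\}'.$$
By (4) and (5),
$$(Vc)^*(Vc)=(Wc)^*(Wc)=c^2,\qquad c^*(Vc)=cbc,\qquad(Vc)^*(Wc)=cb^2c.$$
The last two elements are self-adjoint. So Lemma 5 applies to the pairs $(c,Vc)$ and $(Vc,Wc)$, and gives self-adjoint $h,h'\in C$ with
$$\|\exp(ih')\exp(ih)c-Wc\|<\varepsilon.$$

Represent $h,h'$ by bounded self-adjoint sequences in $\Delta_0$, and put $u_n=\exp(ih'_n)\exp(ih_n)$. Then $\|[u_n,t_e]\|\to0$, and by (6),
$$\|R_{2n+1}u_nx\|\le\|x-c_nx\|+\|u_nc_n-W_nc_n\|<\varepsilon$$
for all large $n$. Take $u=u_n$ and $N=2n+1$ with $n$ large. ∎

*Proof of Proposition 3.* The set $\Omega$ of lifts is nonempty by Lemma 4. It is closed in $D^{F^1}$, since projections at distance less than $1$ generate the same ideal. So $\Omega$ is a complete metric space.

Fix a strictly positive contraction $x\in J$. The sets
$$\Omega_m=\{t\in\Omega:\ \|R_N(t)x\|<1/m\text{ for some }N\}$$
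are open. They are also dense. Indeed, given $t\in\Omega$ and $0<\varepsilon<1/m$, take $u$ and $N$ from Lemma 6. Then $t'_e=u^*t_eu$ defines a lift within $\varepsilon$ of $t$, and $\|R_N(t')x\|=\|R_N(t)ux\|<\varepsilon$.

By Baire's theorem, some lift lies in every $\Omega_m$. Its projections $R_n$ decrease, so $\|R_nx\|\to0$. Since $xJ$ is dense in $J$, this lift is pure. ∎
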